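\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ta}{\mathbf{a}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fG}{\mathfrak{G}}

\title{Resolution with Local Symmetries for Arbitrary Linear Equations and Graph Non-Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the length of refutations in resolution with Krishnamurthy's local symmetry rule. Schweitzer and Seebach proved that inconsistent linear systems over $\F_p$ have polynomial refutations when $p$ and the width of the equations are bounded. Their exponent grows linearly with $p$. We remove both restrictions: every inconsistent system of rank $r$ in $n$ unknowns over $\F_q$ has a refutation of length at most $2q(n+r^2)$. Polynomial bounds also hold over all finite rings and for coset constraints over all finite groups.

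We then show that the isomorphism formula of any two non-isomorphic graphs on $n$ vertices has a refutation of length $n^{O(\log n)}$. For color classes of size at most $b$ the length is $b^{O(\log b)}n^{O(1)}$. With the global symmetry rule alone, isomorphism formulas are known to require exponential length.
\end{abstract}

\section{Introduction}

Resolution certifies that a CNF formula is unsatisfiable by deriving the empty clause with a single inference rule. It underlies most SAT solvers, and its limits are well understood. The pigeonhole principle~\cite{Haken}, parity constraints on expanders~\cite{Urq87} and the statement that two graphs are isomorphic~\cite{Toran} all yield formulas that need exponentially long refutations.

In such examples a refutation often repeats one argument under many different names for the variables. Krishnamurthy's symmetry rules~\cite{Krish} allow a proof to skip the repetitions. The \emph{global} rule uses symmetries of the whole formula and gives the system SR-I. The \emph{local} rule only needs a symmetry of those input clauses from which a clause was derived, and gives SR-II. If symmetries may also negate variables, one obtains SRC-I and SRC-II~\cite{Urq99,AU}.

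Schweitzer and Seebach~\cite{SS} showed that the local rule can handle linear algebra. An inconsistent system of $m$ equations over $\F_p$, each in at most $L$ unknowns, has an SRC-II refutation of length
\begin{equation}\label{eq:old}
O(p^{L+1}m^{\lambda}),\qquad \lambda=\frac{\log 2}{\log (p/(p-1))}=\Theta(p).
\end{equation}
They deduced short non-isomorphism proofs for multipede graphs, and left open whether all pairs of non-isomorphic graphs have polynomial proofs in some system with a symmetry rule.

\subsection{Contribution}
Our first result holds for all finite fields and for equations of any width. As in~\cite{SS}, length is the number of derived clauses.

\begin{theorem}\label{thm:field}
Let $\mathbf{Ax}=\mathbf b$ be an inconsistent system in $n$ unknowns over a finite field $\F_q$, and let $r$ be the rank of $\mathbf A$. Its standard CNF encoding has an SR-II refutation, and hence an SRC-II refutation, of length at most $2q(n+r^2)$.
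\end{theorem}

Thus the factor $p^{L+1}$ in~\eqref{eq:old} becomes linear in the field size, and the exponent $\Theta(p)$ becomes $2$. For bounded width the exponent is better than $\lambda$ for every $p\ge5$, while for $p\in\{2,3\}$ the exponent $\lambda$ is smaller. The term $qn$ is necessary. We do not know whether the term $r^2$ is.

The method needs neither division nor commutativity.

\begin{theorem}\label{thm:coset}
An unsatisfiable system of $m$ coset constraints, of indices $k_1,\dots,k_m$, in $n$ unknowns over groups of order at most $q$ has an SR-II refutation of length at most $2qn(k_1+\dots+k_m)$. In particular, $m$ inconsistent linear equations in $n$ unknowns over a ring with $q$ elements have a refutation of length at most $2q^2mn$.
\end{theorem}

A constraint of index $k$ has at least $k-1$ clauses, so this bound is polynomial in the size of the formula. Since the isomorphisms between two graphs also form a coset, one may hope to reach the question that motivated~\cite{SS}. We obtain the following bound for all graphs.

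\begin{theorem}\label{thm:graphs}
Let $G$ and $H$ be non-isomorphic colored graphs on $n$ vertices whose color classes have size at most $b$, where $b\ge 2$. Then the isomorphism formula $F(G,H)$ has an SR-II refutation of length $b^{O(\log b)}n^{O(1)}$. In particular, length $n^{O(\log n)}$ always suffices.
\end{theorem}

The length is polynomial for $b\le 2^{\sqrt{\log n}}$. We do not obtain a polynomial bound for all graphs; such a bound would place graph isomorphism in coNP. Theorem~\ref{thm:graphs} relies on standard consequences of the classification of finite simple groups, stated in Section~\ref{sec:groups}. The other two theorems are elementary.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:linear} proves Theorems~\ref{thm:field} and~\ref{thm:coset} by adding one constraint at a time and deriving one clause per orbit. Section~\ref{sec:rank} defines a rank for group actions and shows that it is logarithmic in the degree. Section~\ref{sec:graphs} proves Theorem~\ref{thm:graphs} by induction on this rank.

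\subsection{Related Work}
Exponential lower bounds for SRC-II are due to Arai and Urquhart~\cite{AU}. Szeider~\cite{Szeider} introduced stronger systems with homomorphisms and dynamic symmetries, and Gaevoy~\cite{Gaevoy} studies symmetries that move few variables. Tor\'an and W\"orz~\cite{TW} proved an exponential lower bound for isomorphism formulas in SRC-I. By Theorem~\ref{thm:graphs} their bound cannot be extended to the local rule. We are not aware of an earlier improvement of~\eqref{eq:old}, nor of an earlier subexponential SRC-II bound for all isomorphism formulas. Coset constraints were used in algebraic proof complexity by Berkholz and Grohe~\cite{BG}.

\medskip\noindent\textbf{Connection to isomorphism algorithms.}
Our refutations borrow from group-theoretic algorithms. Section~\ref{sec:linear} follows the tower-of-groups method~\cite{Babai79,FHL}, and the recursion on orbits and blocks in Section~\ref{sec:graphs} is that of Luks~\cite{Luks}. Section~\ref{sec:alt} adapts Babai's local certificates~\cite{Babai}, in particular his way of turning local automorphisms into global ones. Its majority argument is related to his Design Lemma. Our test tuples have length five instead of logarithmic length, and we do not use the Split-or-Johnson routine.

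Hajiaghayi and JafariRaviz~\cite{HJ} recently improved Babai's running time to $n^{O(\log n)}$ by refining the recursion and its analysis. Our rank serves a similar purpose. Two later preprints announce time $n^{o(\log n)}$~\cite{P1,P2}. We use none of these three papers and claim no new complexity bound for the isomorphism problem itself. An algorithm does not automatically give an SR-II refutation, because SR-II has no extension variables and only permits symmetries of input clauses. The content of Theorem~\ref{thm:graphs} is that this restricted system suffices.

\section{Preliminaries}
Logarithms are to base $2$ unless indicated otherwise.

\subsection{Resolution and the Symmetry Rule}
Clauses are sets of literals, formulas are sets of clauses, and $\bot$ is the empty clause. An SR-II \emph{derivation} from $F$ starts with the clauses of $F$. Each \emph{step} appends a clause by one of two rules.
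\begin{itemize}
\item From $C\vee x$ and $C'\vee\overline x$ obtain $C\vee C'$.
\item If a subsequence derives $C$ from $F'\subseteq F$, and $\sigma$ is a permutation of the variables with $\sigma(F')\subseteq F$, obtain $\sigma(C)$.
\end{itemize}
A \emph{refutation} is a derivation containing $\bot$. We always extend one growing derivation, and use the following notion to track the input clauses that were used.

\begin{definition}
Let $E\subseteq F$. A clause $C$ is \emph{$E$-known} if it is a tautology, or if a subsequence derives a clause $C_0$ from some $E_0\subseteq E$ and there is a permutation $\sigma$ of the variables with $\sigma(E_0)\subseteq E$ and $\sigma(C_0)\subseteq C$.
\end{definition}

In the second case, one step yields a subclause of $C$ that is derived from $E$. The clauses of $E$ are $E$-known. A clause stays known when we enlarge the clause, the set $E$ or the derivation. If $C$ is $E$-known and $\sigma(E)=E$, then $\sigma(C)$ is $E$-known. If $\bot$ is $F$-known, we have a refutation.

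\begin{lemma}\label{lem:cut}
\begin{enumerate}[(a)]
\item If $C\vee x$ and $C\vee\overline x$ are $E$-known, three steps suffice to make $C$ $E$-known.
\item If $x_1\vee\dots\vee x_q\in E$ and all $C\vee\overline{x_i}$ are $E$-known, $2q$ steps suffice to make $C$ $E$-known.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $C$ is not yet known. In (a), $C$ then contains neither $x$ nor $\overline x$, so the premises are not tautologies. Derive a subclause of each. These contain $x$ and $\overline x$, respectively, and we resolve them. In (b), start with $x_1\vee\dots\vee x_q$. For each $x_i\notin C$ derive a subclause of $C\vee\overline{x_i}$. It contains $\overline{x_i}$, and we use it to resolve $x_i$ away.
\end{proof}

\subsection{Encoding Linear Equations and Coset Constraints}\label{sec:enc}
Consider $n$ unknowns with domains $D_1,\dots,D_n$ of size at most $q$. There is a variable $\xi_{i,a}$ for each $a\in D_i$, and $V$ is the set of clauses $\bigvee_{a\in D_i}\xi_{i,a}$. A \emph{constraint} consists of a scope $I\subseteq\{1,\dots,n\}$ and a set of allowed elements of $\prod_{i\in I}D_i$. It contributes the clause $\bigvee_{i\in I}\overline{\xi_{i,a_i}}$ for each forbidden element $(a_i)_{i\in I}$. A system is encoded by $V$ together with the clauses of its constraints. For a linear equation the scope is its support, which gives the standard encoding of~\cite{SS}.

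If the $D_i$ are groups, a \emph{coset constraint} allows a right coset of a subgroup $U\le\prod_{i\in I}D_i$. Its \emph{index} is the index of $U$. We also admit constraints that allow nothing; for them $U$ is the whole product.

A \emph{tuple} is an element $\ta\in D_1\times\dots\times D_t$ with $0\le t\le n$, and it is \emph{full} if $t=n$. Put
\[C(\ta):=\overline{\xi_{1,a_1}}\vee\dots\vee\overline{\xi_{t,a_t}}.\]
A \emph{value permutation} $g\in\prod_i\Sym(D_i)$ acts on tuples entrywise, and on variables by $\xi_{i,a}\mapsto\xi_{i,g_i(a)}$. It fixes $V$. If it preserves the solution set of a constraint, it permutes the clauses of that constraint.

\subsection{Encoding Graph Isomorphism}
Let $G,H$ be colored graphs on $n$ vertices. The formula $F(G,H)$ of~\cite{Toran,SS} has a variable $x_{u,v}$ for all $u\in V(G)$ and $v\in V(H)$ of equal color. Throughout, disjunctions range over existing variables only. The clauses are
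\begin{align*}
T_1:&\quad \textstyle\bigvee_v x_{u,v} &&\text{for each } u,\\
T_2:&\quad \overline{x_{u,v}}\vee\overline{x_{u',v}} &&\text{for } u\ne u',\\
T_3:&\quad \overline{x_{u,v}}\vee\overline{x_{u',v'}} &&\text{if exactly one of $\{u,u'\}$ and $\{v,v'\}$ is an edge.}
\end{align*}
We fix an order of $V(G)$ and use the notation of Section~\ref{sec:enc}. The unknowns are the vertices of $G$, their domains are color classes of $H$, and $T_1$ plays the role of $V$. Color-preserving bijections $V(G)\to V(H)$ are identified with full tuples. A color-preserving permutation $g$ of $V(H)$ acts as the value permutation $x_{u,v}\mapsto x_{u,g(v)}$.

\subsection{Permutation Groups}\label{sec:groups}
We write $Ax$ for the orbit of $x$ under $A$, and $A_\Delta$ for the setwise stabilizer of $\Delta$. If $T$ is a finite non-abelian simple group, then $\Out(T)$ is solvable (Schreier's conjecture, see~\cite{DM}). Moreover $T$ is generated by two elements~\cite{AG}, so $|\Out(T)|\le|T|$.

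\begin{theorem}[O'Nan--Scott, see \cite{LPS,DM}]\label{thm:ons}
A primitive group of degree $d$ is almost simple, or it is contained in one of the following groups:
\begin{enumerate}[(i)]
\item $\mathrm{AGL}(e,p)$, with $p$ prime and $d=p^e$;
\item $T^r.(\Out(T)\times\Sym(r))$, with $T$ non-abelian simple, $r\ge2$ and $d=|T|^{r-1}$;
\item $\Sym(\Delta)\wr\Sym(r)$ in its product action on $\Delta^r$, with $r,|\Delta|\ge2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Cameron \cite{Cameron}, in the form of Mar\'oti \cite{Maroti}]\label{thm:cameron}
A primitive group $\fG$ of degree $d$ has order at most $d^{1+\log d}$, or is one of four Mathieu groups, or satisfies $\Alt(m)^r\le\fG\le\Sym(m)\wr\Sym(r)$ in the action on $r$-tuples of $k$-subsets of an $m$-set, where $1\le k\le m/2$ and $d=\binom mk^r$.
\end{theorem}

In the last case $d\ge2^{kr}$. If $m<40k$, this gives $rm\le40\log d$ and $|\fG|\le(rm)!\le d^{O(\log d)}$. So either $|\fG|\le d^{O(\log d)}$, or the last case holds with $m\ge40k$.

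\section{Quadratic-sized Refutations for Linear Equations}\label{sec:linear}

\subsection{One Clause per Orbit}
All of our refutations are built on the following lemma.

\begin{lemma}\label{lem:orbit}
Let $V\subseteq E\subseteq F$, let $Z$ be a clause, and let $\Lambda$ be a group of value permutations that fixes $E$ and $Z$. Let $\cT$ be a union of $s$ orbits of $\Lambda$ on tuples that are not full. Suppose that $Z\vee C(\ta)$ is $E$-known whenever $\ta\notin\cT$ arises by appending one entry to a tuple of $\cT$. Then $2qs$ steps suffice to make $Z\vee C(\ta)$ $E$-known for all $\ta\in\cT$.
\end{lemma}
\begin{proof}
Treat the orbits by decreasing tuple length. For a representative $\ta$, the clauses of all extensions of $\ta$ by one entry are known. Lemma~\ref{lem:cut}(b) makes $Z\vee C(\ta)$ known, and its images under $\Lambda$ are then known as well.
\end{proof}

Now fix an unsatisfiable list of $m$ constraints. Let $L_j$ be the set of full tuples that satisfy the first $j$ of them, so $L_m=\emptyset$. The \emph{level} of a tuple is the least $j$ such that it is not a prefix of a member of $L_j$. Let $n_j$ be the number of lengths $t<n$ at which tuples of level $j$ occur.

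\begin{lemma}\label{lem:levels}
Suppose that for each $j$ some group $\Lambda_j$ of value permutations preserves each of the first $j$ constraints and has at most $s_j$ orbits on $L_{j-1}\setminus L_j$. Then the system has an SR-II refutation of length at most $2q\sum_j s_jn_j$.
\end{lemma}
\begin{proof}
Let $E_j$ consist of $V$ and the clauses of the first $j$ constraints. For $j=1,\dots,m$ in turn, we make $C(\ta)$ $E_j$-known for all $\ta$ of level $j$. If $\ta$ is full, it violates constraint $j$, and $C(\ta)$ contains a clause of that constraint.

Let $\cT$ be the set of the other tuples of level $j$. It is $\Lambda_j$-invariant, because $L_{j-1}$ and $L_j$ are. Each of its members is a prefix of a member of $L_{j-1}\setminus L_j$, so it has at most $s_jn_j$ orbits. Appending an entry cannot raise the level. Hence Lemma~\ref{lem:orbit} applies with $E=E_j$ and $Z=\bot$.

The empty tuple has a level, and its clause is $\bot$.
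\end{proof}

\subsection{Fields, Rings and Groups}
\begin{proof}[Proof of Theorem~\ref{thm:field}]
Pass to a minimal inconsistent subsystem, with equations $\mathbf A_j\mathbf x=b_j$ for $j=1,\dots,s+1$. The first $s$ equations are consistent, and by minimality none of them follows from the others. So $\mathbf A_1,\dots,\mathbf A_s$ are linearly independent, and $s\le r$. Order the unknowns so that the last $s$ columns of these rows form an invertible matrix. Then every tuple of length at most $n-s$ extends to a member of $L_s$. Hence $n_j\le s$ for $j\le s$, and $n_{s+1}\le n$.

Let $\Lambda_j$ consist of the maps $\mathbf z\mapsto\mu\mathbf z+\mathbf d$, with $\mu\in\F_q\setminus\{0\}$, that preserve each of the first $j$ equations. These are value permutations. Given $\mathbf x,\mathbf y\in L_{j-1}\setminus L_j$, put
\[\mu:=\frac{\mathbf A_j\mathbf y-b_j}{\mathbf A_j\mathbf x-b_j},\qquad \mathbf d:=\mathbf y-\mu\mathbf x.\]
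For all $i\le j$ we have $\mathbf A_i\mathbf y-b_i=\mu(\mathbf A_i\mathbf x-b_i)$, and therefore $\mathbf A_i(\mu\mathbf z+\mathbf d)-b_i=\mu(\mathbf A_i\mathbf z-b_i)$ for all $\mathbf z$. So this map lies in $\Lambda_j$, and it sends $\mathbf x$ to $\mathbf y$. Lemma~\ref{lem:levels} with $s_j=1$ gives length at most $2q(s^2+n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
Let constraint $j$ have scope $I_j$ and subgroup $U_j$. Let $\Lambda_j$ consist of all $g\in\prod_iD_i$ with $g|_{I_l}\in U_l$ for all $l\le j$, acting by left multiplication. It preserves each of the first $j$ constraints. If $\mathbf x,\mathbf y\in L_{j-1}$ restrict on $I_j$ to the same right coset of $U_j$, then $\mathbf y\mathbf x^{-1}\in\Lambda_j$. So Lemma~\ref{lem:levels} applies with $s_j=k_j$.

The left side of a linear equation over a ring is an additive homomorphism into the ring. The equation is therefore a coset constraint of index at most $q$.
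\end{proof}

\begin{remark*}
The two equations $\sum_ix_i=0$ and $\sum_ix_i=1$ need length $qn$ in SRC-II. Indeed, unfolding the symmetry steps of a refutation of length $s$ gives a resolution refutation of depth at most $s$. This in turn gives a decision tree of depth at most $s$ that finds a falsified clause. An adversary answers ``false'' to $\xi_{i,a}$ unless it is the last unqueried variable of unknown $i$. Then no clause is falsified before all $qn$ variables have been queried.
\end{remark*}

\section{A Logarithmic Rank for Group Actions}\label{sec:rank}
Our recursion for graphs will make progress in two ways: an orbit shrinks, or the group acting on an orbit loses a quotient $\Alt(5)$. We show that, along any chain of subgroups, the second event also happens only logarithmically often.

\begin{definition}
Let a finite group $A$ act on a set containing $x$. A \emph{descent} of length $s$ for $(A,x)$ is a chain
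\[A\ge A_1\rhd B_1\ge A_2\rhd B_2\ge\dots\ge A_s\rhd B_s\]
in which $A_i/B_i\cong\Alt(5)$ and $B_i$ contains the kernel of $A_i$ on $A_ix$. Let $\delta(A,x)$ be the greatest length of a descent. The \emph{rank} is
\[\rho(A,x):=\delta(A,x)+\log_{16/15}|Ax|.\]
\end{definition}

The rank is invariant under isomorphisms of actions. Two further properties are immediate.
\begin{enumerate}[(R1)]
\item If $B\le A$, then $\rho(B,x)\le\rho(A,x)-\log_{16/15}(|Ax|/|Bx|)$.
\item If $B\lhd A$, $A/B\cong\Alt(5)$, and $B$ contains the kernel of $A$ on $Ax$, then $\rho(B,x)\le\rho(A,x)-1$.
\end{enumerate}

Part (a) of the next lemma is a standard commutator argument.

\begin{lemma}\label{lem:comm}
Let $\varphi\colon A\to\Alt(5)$ be a surjective homomorphism.
\begin{enumerate}[(a)]
\item If $\varphi$ is trivial on the intersection of some normal subgroups of $A$, it is trivial on one of them.
\item Let $A$ act on a set with an invariant partition, and let $x$ lie in the part $\Delta$. Suppose $\varphi$ is trivial on the kernel of $A$ on $Ax$. Then $\varphi$ is trivial on the kernel of $A$ on the orbit of the part $\Delta$, or $\varphi|_{A_\Delta}$ is surjective and trivial on the kernel of $A_\Delta$ on $A_\Delta x$.
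\end{enumerate}
\end{lemma}
\begin{proof}
(a) A normal subgroup has trivial or full image. If $N_1$ and $N_2$ have full image, so does $[N_1,N_2]\le N_1\cap N_2$, since $\Alt(5)$ is perfect. Now use induction.

(b) Let $N$ be the kernel of $A$ on the orbit of $\Delta$, and let $M$ be the kernel of $A_\Delta$ on $A_\Delta x=Ax\cap\Delta$. Assume $\varphi(N)\ne1$. Then $\varphi$ is surjective on $N$ and on $A_\Delta\ge N$. The $A$-conjugates of $M\cap N$ are normal in $N$, and their intersection acts trivially on $Ax$. By (a), applied in $N$, the map $\varphi$ is trivial on one of them, hence on $M\cap N$. By (a), applied in $A_\Delta$, it is trivial on $M$.
\end{proof}

\begin{theorem}\label{thm:rank}
We have $\delta(A,x)\le7\log|Ax|$, and hence $\rho(A,x)=O(\log|Ax|)$.
\end{theorem}
\begin{proof}
If $|Ax|=1$, then $\delta(A,x)=0$. Put $\beta(d):=7\log d-2$. We show by induction on $d\ge2$ that a descent with $|Ax|\le d$ has length $s\le\beta(d)$.

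Let $s\ge1$, and let $\varphi_i\colon A_i\to\Alt(5)$ have kernel $B_i$. Replace $A$ by $A_1$ and factor out its kernel on $A_1x$. This preserves the descent, because that kernel meets $A_i$ inside $B_i$. So we may assume that $A=A_1$ is a transitive permutation group of degree $d$. Note that $60^s$ divides $|A|$. Let $v_\ell$ denote the $\ell$-adic valuation.

Suppose first that $A$ has a nontrivial block $\Delta\ni x$. Apply Lemma~\ref{lem:comm}(b) to each $\varphi_i$. The indices with the first outcome form a descent for the action of $A$ on the blocks. The others form, after intersecting with $A_\Delta$, a descent for $(A_\Delta,x)$. Hence $s\le\beta(d/|\Delta|)+\beta(|\Delta|)\le\beta(d)$.

Otherwise $A$ is primitive, and we go through the cases of Theorem~\ref{thm:ons}.

\emph{Almost simple.} The quotient of $A$ by its socle is solvable, so $B_1$ does not contain the socle. Thus $B_1=1$ and $s=1$.

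\emph{Case (i).} Choose $\ell\in\{3,5\}\setminus\{p\}$. Then $\ell$ divides $p^4-1$, and lifting the exponent gives $v_\ell(p^{4i}-1)=v_\ell(p^4-1)+v_\ell(i)$. Therefore
\[s\le\sum_{i=1}^ev_\ell(p^i-1)\le e\,v_\ell(p^4-1)+v_\ell(e!)\le5\log d\le\beta(d).\]

\emph{Case (ii).} Here $s\le v_5(|A|)\le(r+1)\log|T|+r\le4\log d\le\beta(d)$.

\emph{Case (iii).} The group also acts on the disjoint union of $r$ copies $\Delta_1,\dots,\Delta_r$ of $\Delta$, and $x$ corresponds to a set $\{x_1,\dots,x_r\}$ with $x_l\in\Delta_l$. An element of $A_i$ that fixes all orbits $A_ix_l$ pointwise fixes $A_ix$ pointwise. By Lemma~\ref{lem:comm}(a), $\varphi_i$ is trivial on the kernel of $A_i$ on some $A_ix_l$. By Lemma~\ref{lem:comm}(b), either $\varphi_i$ factors through the action on $\{\Delta_1,\dots,\Delta_r\}$, or the index $i$ contributes to a descent for $(A_{\Delta_l},x_l)$. The first outcome occurs at most $v_5(r!)\le r/4$ times. As $r\ge2$, we get
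\[s\le r/4+r\beta(|\Delta|)=7\log d-7r/4\le\beta(d).\qedhere\]
\end{proof}

\section{Quasipolynomial-sized Refutations for Non-Isomorphism}\label{sec:graphs}
Fix $G,H,n,b$ as in Theorem~\ref{thm:graphs}. We say that something can be done \emph{quickly} if it takes $n^{O(1)}$ steps, with an absolute constant in the exponent. For $S\subseteq V(G)$ and $S'\subseteq V(H)$ put
\[M(S,S'):=\bigvee_{u\in S,\ v\notin S'}x_{u,v}.\]
This clause says that $S$ is not mapped into $S'$. The next lemma is the familiar symmetric proof of the pigeonhole principle (compare~\cite{Urq99}).

\begin{lemma}\label{lem:hall}
If $|S|>|S'|$, then $M(S,S')$ can quickly be made $(T_1\cup T_2)$-known.
\end{lemma}
\begin{proof}
Passing to a subclause, we may assume that all vertices of $S$ and $S'$ have one color. For this proof, order the unknowns so that $S$ comes first. Apply Lemma~\ref{lem:orbit} with $Z=M(S,S')$ and $\Lambda=\Sym(S')$, and let $\cT$ be the set of tuples of length at most $|S'|$ with distinct entries from $S'$. There is one orbit per length. An extension that leaves $\cT$ either repeats an entry, which gives a clause of $T_2$, or has an entry outside $S'$, which gives a tautology.
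\end{proof}

If some color is more frequent in $G$ than in $H$, the lemma already yields $\bot$. So we assume that corresponding color classes have equal size.

\subsection{Views}
We reveal the graphs gradually, so that the part seen so far has useful symmetries.

\begin{definition}
A \emph{view} of a colored graph consists of the graph, a list of vertex sets called \emph{marks}, and a list of \emph{windows}, which are sets of ordered pairs of distinct vertices. An \emph{isomorphism} of views is a color-preserving bijection that maps each mark and each window onto the corresponding one, and preserves adjacency and non-adjacency of all pairs in windows.
\end{definition}

We write $X_S$ and $X+R$ for the view $X$ with an added mark $S$ or window $R$. A \emph{pair} $(X,Y)$ consists of a view of $G$ and a view of $H$ whose lists have matching lengths. An \emph{extension} of a pair adds corresponding marks and windows on both sides. With a pair we associate
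\begin{itemize}
\item the clause $N(X,Y)$, the disjunction of $M(S,S')$ over corresponding marks $S,S'$;
\item the formula $\Ax(X,Y)$, consisting of $T_1$, $T_2$, and those clauses $\overline{x_{u,v}}\vee\overline{x_{u',v'}}$ of $T_3$ for which $(u,u')$ lies in a window of $X$ and $(v,v')$ in a window of $Y$.
\end{itemize}
Both are fixed by $\Aut(Y)$, and both can only grow under extension. Marks have no effect on $\Ax$.

\begin{definition}
A tuple is \emph{good} for $(X,Y)$ if it is a prefix of a member of $\Iso(X,Y)$, and \emph{bad} otherwise. The pair is \emph{solved} if $N(X,Y)\vee C(\ta)$ is $\Ax(X,Y)$-known for every bad $\ta$. It is \emph{refuted} if $N(X,Y)$ is $\Ax(X,Y)$-known.
\end{definition}

We record three observations.
\begin{enumerate}[(S1)]
\item A solved pair of non-isomorphic views is refuted. All extensions of a refuted pair are refuted, and hence solved.
\item To solve a pair, it suffices to treat $n^2$ bad tuples. Indeed, $\Aut(Y)$ is transitive on the good tuples of each length, so the bad tuples without a bad proper prefix form at most $n^2$ orbits.
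\item If $(X_S,Y_{S'})$ is solved and $g\in\Aut(Y)$, then $(X_S,Y_{g(S')})$ is solved.
\end{enumerate}

\subsection{Adding and Removing Marks}
\begin{lemma}\label{lem:down}
Let $(X,Y)$ be solved. Each of the following can be done quickly.
\begin{enumerate}[(a)]
\item Solve $(X_S,Y_{S'})$, if $|S|=|S'|$ and the orbit of $S'$ under $\Aut(Y)$ has at most $n$ members.
\item Solve $(X+R,Y+R')$, if $|R|=1$ and every isomorphism $X\to Y$ maps $R$ onto $R'$.
\item Make $N(X,Y)\vee\bigvee_{i=1}^3\overline{x_{w_i,v_i}}$ $\Ax(X,Y)$-known, if no isomorphism $X\to Y$ maps $w_i$ to $v_i$ for all $i$. Repetitions among the three literals are allowed.
\end{enumerate}
\end{lemma}
\begin{proof}
By (S1) we may assume $X\cong Y$. In (a) and (b) let $(\hat X,\hat Y)$ be the new pair, and put
\[E=\Ax(\hat X,\hat Y),\quad Z=N(\hat X,\hat Y),\quad I=\Iso(\hat X,\hat Y),\quad \Lambda=\Aut(\hat Y).\]
In (c) let $E=\Ax(X,Y)$, let $Z$ be the desired clause, let $I=\emptyset$, and let $\Lambda$ be the pointwise stabilizer of $v_1,v_2,v_3$ in $\Aut(Y)$. In all cases $\Lambda$ has index at most $n^3$ in $\Aut(Y)$ and fixes $E$, $Z$ and $I$. It suffices to make $Z\vee C(\ta)$ $E$-known for all $\ta$ that are not prefixes of members of $I$.

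If $\ta$ is bad for $(X,Y)$, the clause is known already. The same holds for $\ta=\pi\in\Iso(X,Y)\setminus I$. In (a), $\pi$ maps a vertex of $S$ outside $S'$, so the clause is a tautology. In (b), it contains a clause of $T_3$ that lies in $E$. In (c), $\pi^{-1}(v_i)\ne w_i$ for some $i$, so it contains a clause of $T_2$.

The remaining tuples are good for $(X,Y)$ and not full, so they form at most $n^4$ orbits of $\Lambda$. Lemma~\ref{lem:orbit} applies to them.
\end{proof}

Call $S\subseteq V(G)$ \emph{anchored} in $X$ if there are vertices $w_1,w_2$ such that every automorphism of $X$ fixing both of them stabilizes $S$. An \emph{image} of $S$ is a set $\pi(S)$ with $\pi\in\Iso(X,Y)$. For an anchored set we can distinguish cases according to its image.

\begin{lemma}\label{lem:up}
Let $(X,Y)$ be solved and let $S$ be anchored in $X$.
\begin{enumerate}[(a)]
\item Let $E\supseteq\Ax(X,Y)$ and $Z\supseteq N(X,Y)$. If $Z\vee M(S,S')$ is $E$-known for every image $S'$, then $Z$ can quickly be made $E$-known.
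\item Let $(\hat X,\hat Y)$ extend $(X,Y)$. If $(\hat X_S,\hat Y_{S'})$ is solved for every image $S'$ of $S$ under $\Iso(X,Y)$, then $(\hat X,\hat Y)$ can quickly be solved.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By two rounds of Lemma~\ref{lem:cut}(b), it suffices to make $Z':=Z\vee\overline{x_{w_1,v_1}}\vee\overline{x_{w_2,v_2}}$ known for all $v_1,v_2$. If no isomorphism maps $(w_1,w_2)$ to $(v_1,v_2)$, use Lemma~\ref{lem:down}(c). Otherwise all such isomorphisms map $S$ onto the same set $S'$. Then Lemma~\ref{lem:down}(c) makes $Z'\vee\overline{x_{u,v}}$ known for all $u\in S$ and $v\notin S'$. Use these clauses and Lemma~\ref{lem:cut}(a) to remove the literals of $M(S,S')$ from $Z'\vee M(S,S')$.

(b) A tuple $\ta$ that is bad for $(\hat X,\hat Y)$ is bad for every $(\hat X_S,\hat Y_{S'})$. Apply (a) with $E=\Ax(\hat X,\hat Y)$ and $Z=N(\hat X,\hat Y)\vee C(\ta)$ to the tuples from (S2).
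\end{proof}

\subsection{Adding a Window}
For an integer $h\ge0$ consider the following task. We are given a solved pair $(X_0,Y_0)$ and windows $R,R'$ such that
\begin{itemize}
\item $R$ is contained in the product of two color classes,
\item every isomorphism $X_0\to Y_0$ maps $R$ onto $R'$, and
\item $\rho(\Aut(X_0),e)\le h$ for all $e\in R$.
\end{itemize}
We must solve $(X_0+R,Y_0+R')$. Let $f(h)$ be the number of steps needed in the worst case.

\begin{theorem}\label{thm:window}
We have $f(h)\le b^{O(h+1)}n^{O(1)}$.
\end{theorem}

The proof occupies this subsection and the next. By (S1) we may assume $X_0\cong Y_0$. Then $R$ is invariant under $K:=\Aut(X_0)$.

\medskip\noindent\textbf{Reduction to one orbit.}
Add $R$ in pieces. Each piece is an orbit of the current automorphism group on the remaining pairs, and on the other side we add its image. By (R1) the ranks stay at most $h$. If a refuted pair appears, then $(X_0+R,Y_0+R')$ is refuted too. Otherwise, after at most $b^2$ rounds, we have solved a pair whose isomorphisms all lie in $\Iso(X_0+R,Y_0+R')$. It has the same clause $N$ and no additional axioms, so $(X_0+R,Y_0+R')$ is solved.

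At the cost of a factor $b^2$ we may thus assume that $R$ is a $K$-orbit. If $|R|=1$, Lemma~\ref{lem:down}(b) applies; this covers $h=0$. For $|R|>1$ we show that
\begin{equation}\label{eq:rec}
b^{O(\ell)}\bigl(f(h-\ell)+n^{O(1)}\bigr)\quad\text{steps suffice, for some integer $\ell$ with } 1\le\ell\le h.
\end{equation}
All constants are absolute, so Theorem~\ref{thm:window} follows by induction on $h$.

The first entries and the second entries of $R$ each form a $K$-orbit. Let $P$ be one of the two with $|P|>1$. The projection $R\to P$ has fibers of equal size, so (R1) gives the following for $B\le K$:
\begin{equation}\label{eq:shrink}
\text{if all $B$-orbits on $P$ have size at most $\eta|P|$, then }\rho(B,e)\le h-\log_{16/15}(1/\eta)\text{ for all }e\in R.
\end{equation}
Choose a system of $d\ge2$ blocks in $P$ on which $K$ induces a primitive group $\fG$. Note that $d\le b$.

\medskip\noindent\textbf{Small primitive groups.}
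Suppose $|\fG|\le d^{O(\log d)}$. Mark the $d$ blocks one after another, branching over all their images. This gives a tree of pairs with at most $|\fG|$ nodes at each depth, and Lemma~\ref{lem:down}(a) solves all of them. At a leaf the automorphism group fixes every block. By~\eqref{eq:shrink} we can add the windows $R,R'$ there in $f(h-\ell)$ steps, where $\ell=\lceil\log d\rceil\le\log_{16/15}d\le h$. A block is anchored by any one of its vertices, so Lemma~\ref{lem:up}(b) takes us back to the root. Since $d|\fG|\le b^{O(\ell)}$, this proves~\eqref{eq:rec}.

\subsection{Large Alternating Groups}\label{sec:alt}
By Theorem~\ref{thm:cameron}, it remains to treat the case $\Alt(m)^r\le\fG\le\Sym(m)\wr\Sym(r)$, where the blocks are $r$-tuples of $k$-subsets of $\{1,\dots,m\}$ and $m\ge40k$. We prove~\eqref{eq:rec} with $\ell=1$.

For $i\le r$ and $j\le m$ consider the set of vertices of $P$ whose block has $j$ in its $i$-th coordinate. The group $K$ permutes these $rm\le b$ sets, which are distinct and of equal size. Each of them is anchored: take one vertex from each of two blocks that differ only in that, in coordinate $i$, the element $j$ is exchanged for another one.

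Let $\Gamma$ consist of the $m$ sets with $i=1$, and fix $\gamma_0\in\Gamma$. By Lemmas~\ref{lem:down}(a) and~\ref{lem:up}(b) we may, at the cost of a factor $b$, mark $\gamma_0$ and fix one image $\gamma_0'$. The stabilizer of $\gamma_0$ preserves $\Gamma$. So all isomorphisms of the marked pair map $\Gamma$ onto the same family $\Gamma'$.

A \emph{frame} is a solved pair $(X,Y)$ of isomorphic views that extends $((X_0)_{\gamma_0},(Y_0)_{\gamma'_0})$ only by marks from $\Gamma$ and $\Gamma'$. The members of $\Gamma$ and $\Gamma'$ that were not marked in this way are \emph{free}. The groups $\Aut(X)$ and $\Aut(Y)$ fix the marked members and induce every even permutation of the free ones. By Lemma~\ref{lem:down}(a), marking one more member on each side quickly gives a frame or a refuted pair. We abbreviate
\[X^+:=X+R,\qquad Y^+:=Y+R'.\]

Each vertex of $P$ lies in exactly $k$ members of $\Gamma$, and all $k$-subsets of $\Gamma$ occur equally often in this way. Hence for $\Delta\subseteq\Gamma$ the size of $\bigcup\Delta$ depends only on $|\Delta|$. Since $k\le m/8$, we also have:
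\begin{equation}\label{eq:union}
\text{if $|\Delta|\le7m/8$, then no member of $\Gamma\setminus\Delta$ is contained in $\textstyle\bigcup\Delta$.}
\end{equation}
The same statements hold for $\Gamma'$.

\begin{lemma}\label{lem:split}
Let $(X,Y)$ be a frame, $\Delta\subseteq\Gamma$ and $\Delta'\subseteq\Gamma'$. Suppose that $(X^+_\gamma,Y^+_{\gamma'})$ is refuted for all $\gamma\in\Delta$ and $\gamma'\in\Gamma'\setminus\Delta'$.
\begin{enumerate}[(a)]
\item If $|\Delta|>|\Delta'|$ and $|\Delta'|\le7m/8$, then $(X^+,Y^+)$ can quickly be refuted.
\item If $m/8\le|\Delta|=|\Delta'|\le m/2$ and at most $m/4$ members of $\Gamma$ are marked, then $(X^+,Y^+)$ can be solved in $f(h-1)+n^{O(1)}$ steps.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $U=\bigcup\Delta$, $U'=\bigcup\Delta'$ and $E=\Ax(X^+,Y^+)$. Let $u\in\gamma\in\Delta$ and $v\notin U'$. The clause $N(X,Y)\vee\overline{x_{u,v}}\vee M(\gamma,\gamma')$ is a tautology for $\gamma'\in\Delta'$, and it is $E$-known by assumption for the other $\gamma'$. So Lemma~\ref{lem:up}(a) makes $N(X,Y)\vee\overline{x_{u,v}}$ $E$-known. By Lemma~\ref{lem:cut}(a) we conclude:
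\begin{equation}\label{eq:drop}
\text{if $Z\supseteq N(X,Y)$ and $Z\vee M(U,U')$ is $E$-known, then $Z$ can quickly be made $E$-known.}
\end{equation}

(a) By~\eqref{eq:union} we have $|U|>|U'|$. Combine Lemma~\ref{lem:hall} with~\eqref{eq:drop}.

(b) We first solve $(X_U,Y_{U'})$. Let $\Delta=\{\gamma_1,\dots,\gamma_c\}$, and let $X^i$ be $X$ with the marks $\gamma_1,\dots,\gamma_i$. For as long as possible, choose $\gamma'_1,\gamma'_2,\ldots\in\Delta'$ such that the corresponding views $Y^i$ are isomorphic to $X^i$. Say this stops at $i=l$. Solve the pairs $(X^i,Y^i)$ by Lemma~\ref{lem:down}(a). We now solve $(X^i_U,Y^i_{U'})$ for $i=l,l-1,\dots,0$.

If $i=c$, every isomorphism $X^i\to Y^i$ maps $U$ onto $U'$, and there is nothing to do. If $i<c$, we apply Lemma~\ref{lem:up}(b) to $(X^i,Y^i)$ and the set $\gamma_{i+1}$. Let $\gamma'$ be an image of this set. We must solve $(X^i_{U,\gamma_{i+1}},Y^i_{U',\gamma'})$.
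\begin{itemize}
\item If $\gamma'\notin\Delta'$, the clause $N$ of this pair contains $M(\gamma_{i+1},\gamma'\cap U')$. By~\eqref{eq:union} we have $|\gamma'\cap U'|<|\gamma_{i+1}|$, so Lemma~\ref{lem:hall} refutes the pair.
\item If $\gamma'\in\Delta'$, then $i<l$, and the pair for $\gamma'_{i+1}$ has just been solved. If $\gamma'\ne\gamma'_{i+1}$, both are free in $Y^i$. Exchange them, and also exchange two free members outside $\Delta'$, of which there are at least $m/4$. This even permutation is induced by an automorphism of $Y^i_{U'}$, so (S3) applies.
\end{itemize}

Next we bound the orbits of $\Aut(X_U)$ on $P$. By~\eqref{eq:union} this group preserves $\Delta$, and hence the number of members of $\Delta$ that contain a given vertex. Take a uniformly random $k$-subset of $\Gamma$, and exchange a random element of it for a random element outside it. The new set is again uniform. The size of the intersection with $\Delta$ changes with probability
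\[\frac{2|\Delta|(m-|\Delta|)}{m(m-1)}>\frac18 .\]
So no intersection size has probability above $15/16$, and all orbits have size at most $\frac{15}{16}|P|$. By~\eqref{eq:shrink} we can solve $(X^+_U,Y^+_{U'})$ in $f(h-1)$ steps. Finally, \eqref{eq:drop} and (S2) solve $(X^+,Y^+)$.
\end{proof}

\noindent\textbf{Types.}
Fix a frame $(X,Y)$. For a sequence $\alpha$ of members of $\Gamma$, let $X_\alpha$ be $X$ with these marks. For $\alpha\in\Gamma^5$ we reveal, repeatedly, all pairs of smaller rank:
\[X^{(0)}_\alpha:=X_\alpha,\qquad X^{(i+1)}_\alpha:=X^{(i)}_\alpha+\{e\in R\mid\rho(\Aut(X^{(i)}_\alpha),e)\le h-1\}.\]
The automorphism groups decrease, so the new windows increase. Once a window repeats, all later ones are equal to it. Therefore the last window of $X^*_\alpha:=X_\alpha^{(b^2+1)}$ consists of exactly those $e\in R$ with $\rho(\Aut(X^*_\alpha),e)\le h-1$. Define $Y^*_{\alpha'}$ for $\alpha'\in\Gamma'^5$ in the same way, using $R'$.

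The \emph{type} $\tau(\alpha)$ is the isomorphism class of $X^*_\alpha$, and $\tau(\alpha')$ is that of $Y^*_{\alpha'}$. Reordering a sequence only reorders five marks. So two sequences of equal type still have equal type after the same reordering is applied to both.

For shorter sequences, on either side, we define types by downward induction. A value $\theta$ is \emph{dominant} at $\alpha$ if $\tau(\alpha\gamma)=\theta$ for more than $7m/8$ members $\gamma$. Let $\tau(\alpha)$ be the dominant value if there is one, and a special symbol $\star$ otherwise. The dominant value may itself be $\star$.

\begin{lemma}\label{lem:types}
In $b^{O(1)}(f(h-1)+n^{O(1)})$ steps we can solve all pairs $(X_\alpha,Y_{\alpha'})$ with $|\alpha|=|\alpha'|\le5$, and refute $(X^+_\alpha,Y^+_{\alpha'})$ whenever $\tau(\alpha)\ne\tau(\alpha')$.
\end{lemma}
\begin{proof}
There are $b^{O(1)}$ pairs, and Lemma~\ref{lem:down}(a) solves them. For the refutations we proceed by decreasing length.

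For length five, solve $(X^{(i)}_\alpha,Y^{(i)}_{\alpha'})$ for $i=1,\dots,b^2+1$. Each round costs $f(h-1)$ steps, since the isomorphisms of one pair respect the next windows. If the types differ, the last pair is refuted by (S1). It has the same clause $N$ as $(X^+_\alpha,Y^+_{\alpha'})$ and no additional axioms, so that pair is refuted too.

For shorter sequences, (S1) lets us assume that $(X_\alpha,Y_{\alpha'})$ is a frame. If $\tau(\alpha)=\theta\ne\star$, let $\Delta$ and $\Delta'$ consist of the members that extend $\alpha$ and $\alpha'$, respectively, to type $\theta$. Then $|\Delta|>7m/8\ge|\Delta'|$. Otherwise $\tau(\alpha')=\theta\ne\star$, and we take the members that extend to a type other than $\theta$. Then $|\Delta|\ge m/8>|\Delta'|$. In both cases Lemma~\ref{lem:split}(a) applies.
\end{proof}

If the types do not distinguish the orderings of a sequence, we find automorphisms that respect the entire window $R'$.

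\begin{lemma}\label{lem:glue}
Let $\alpha'\in\Gamma'^5$ have distinct entries, and suppose that all its reorderings have the same type. Then its entries lie in one orbit of $\Aut(Y^+)$.
\end{lemma}
\begin{proof}
Let $A$ be the set of all isomorphisms from $Y^*_{\alpha'}$ to the views obtained by an even permutation of the five marks. This is a subgroup of $\Aut(Y)$. By assumption, its action on the five marks is a surjection $\varphi\colon A\to\Alt(5)$, with kernel $B=\Aut(Y^*_{\alpha'})$.

Let $D$ be the complement in $R'$ of the last window of $Y^*_{\alpha'}$. It is $A$-invariant. Let $A_0\lhd A$ be the kernel of $A$ on $D$. The elements of $A_0$ fix the pairs in $D$ and preserve adjacency on $R'\setminus D$, so $A_0\le\Aut(Y^+)$. It therefore suffices to show $\varphi(A_0)=\Alt(5)$. This is clear if $D=\emptyset$.

Every $e\in D$ has $\rho(B,e)>h-1$. On the other hand, $\Aut(Y_0)$ is transitive on $R'$, and $\rho(\Aut(Y_0),e)\le h$. By (R1) we get $|Be|>\frac{15}{16}|R'|$. Hence a nonempty $D$ is a single orbit of $B$, and so of $A$. If $A_0\le B$, then (R2) gives $\rho(B,e)\le\rho(A,e)-1\le h-1$, a contradiction. Thus $\varphi(A_0)$ is a nontrivial normal subgroup of $\Alt(5)$, and so it is all of $\Alt(5)$.
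\end{proof}

\begin{lemma}\label{lem:round}
Let $(X,Y)$ be a frame with $j\le m/8+1$ marked members of $\Gamma$. With $b^{O(1)}(f(h-1)+n^{O(1)})$ steps we can either solve $(X^+,Y^+)$, or reduce this task to the same task for a single frame with $j+1\le m/8+1$ marked members.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:types}. If the empty sequences on the two sides have different types, then $(X^+,Y^+)$ is refuted. Otherwise let $\theta$ be their common type.

\emph{Case 1: $\theta=\star$.} Start with the empty sequence over $\Gamma$, and pass to an extension of type $\star$ as long as $\star$ is dominant. No sequence of length five has type $\star$. So we reach a sequence $\alpha$ of length at most four at which no value is dominant.

Partition $\Gamma$ according to $\tau(\alpha\gamma)$. All classes have size at most $7m/8$, so some union $\Delta$ of classes satisfies $m/8\le|\Delta|\le m/2$. To see this, take a class of size at least $m/8$ or its complement; if there is no such class, collect classes greedily.

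Consider any $\alpha'$ for which $(X_\alpha,Y_{\alpha'})$ is a frame. Let $\Delta'$ consist of those $\gamma'$ for which $\tau(\alpha'\gamma')$ is one of the values that define $\Delta$. By Lemma~\ref{lem:types}, the hypothesis of Lemma~\ref{lem:split} holds in this frame for $\Delta,\Delta'$, and also for their complements. If $|\Delta|>|\Delta'|$, apply part (a). If $|\Delta|<|\Delta'|$, apply part (a) to the complements. If $|\Delta|=|\Delta'|$, apply part (b), noting that $j+4\le m/4$.

This solves $(X^+_\alpha,Y^+_{\alpha'})$ for all $\alpha'$, since the remaining pairs are refuted by (S1). Lemma~\ref{lem:up}(b) now removes the marks of $\alpha$ one at a time.

\emph{Case 2: $\theta\ne\star$.} More than $(7/8)^5m^5>m^5/2$ sequences in $\Gamma'^5$ have type $\theta$. The type determines which entries are equal, so these sequences have distinct entries. For any permutation of the five positions, the set of these sequences meets its own reordered copy. So one sequence of type $\theta$ keeps its type under that reordering, and hence all do. By Lemma~\ref{lem:glue}, the entries of each such sequence lie in one orbit of $\Aut(Y^+)$.

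Let $\gamma'\in\Gamma'$ have type $\theta$. More than $7m/8$ members occur as the second entry of a sequence in $\Gamma'^5$ of type $\theta$ that starts with $\gamma'$. So the orbit of $\gamma'$ under $\Aut(Y^+)$ has more than $7m/8$ members. It follows that all members of $\Gamma'$ of type $\theta$ lie in one orbit, that they are free, and that $j<m/8$.

More than $7m/8$ members of $\Gamma$ have type $\theta$, so we can choose a free one $\gamma$. The pair $(X^+_\gamma,Y^+_{\gamma'})$ is refuted whenever $\tau(\gamma')\ne\theta$. By (S3) and Lemma~\ref{lem:up}(b), it therefore suffices to solve it for one $\gamma'$ of type $\theta$. As $\gamma$ and $\gamma'$ are free, $(X_\gamma,Y_{\gamma'})$ is a frame with $j+1$ marked members.
\end{proof}

Starting from $j=1$, we apply Lemma~\ref{lem:round} at most $m\le b$ times. Each application leaves at most one frame to be treated, so the costs add up. This proves~\eqref{eq:rec} with $\ell=1$ and completes the proof of Theorem~\ref{thm:window}.\qed

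\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Start with the two views that have no marks and no windows. Their bad tuples are those with a repeated entry, so the clauses $T_2$ show that this pair is solved.

For each of the at most $n^2$ ordered pairs of colors, add on both sides the window of all pairs of distinct vertices with these colors. It has at most $b^2$ elements. By Theorem~\ref{thm:rank} their ranks are $O(\log b)$, so by Theorem~\ref{thm:window} the new pair can be solved in $b^{O(\log b)}n^{O(1)}$ steps.

The isomorphisms of the final pair are the isomorphisms from $G$ to $H$, and there are none. By (S1) this pair is refuted. It has no marks, so its clause $N$ is $\bot$.
\end{proof}

\end{document}
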